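\documentclass[nointlimits]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ymu}{Y(\mu_\alpha)}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{supp}

\title[Compact Sobolev embeddings of symmetric functions]{Compact weighted Sobolev embeddings of functions with arbitrary orthogonal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
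\subjclass[2020]{46E35, 46E30}
\keywords{Sobolev embeddings, compactness, rearrangement-invariant spaces, group invariance, power weights, measure of noncompactness}

\begin{document}

\begin{abstract}
We characterize the compactness of the Sobolev embedding $W^m_GX(\rn)\hookrightarrow Y(\rn,|x|^\alpha\dd x)$ of $G$-invariant functions for every closed subgroup $G$ of $O(n)$, every order $m$, every $\alpha>-n$, and all rearrangement-invariant function spaces $X$ and $Y$. The case $G=O(n)$, $\alpha=0$ is a theorem of Mihula. We also determine the norm and the measure of noncompactness of the embedding, up to constants independent of $X$ and $Y$. If all nonzero orbits are infinite, two conditions on functions of one variable decide compactness precisely when $\alpha$ lies below an explicit threshold. Above the threshold, a two-parameter condition is needed, and it produces unusual restrictions on the second indices in critical embeddings into Lorentz spaces.
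\end{abstract}

\maketitle

\section{Introduction}

Translations prevent Sobolev embeddings on $\rn$ from being compact, and symmetry is the classical remedy. By the work of Strauss \cite{St} and Lions \cite{Li}, the radial functions in $W^{1,p}(\rn)$, $1\le p<n$, embed compactly into $L^q(\rn)$ when $p<q<np/(n-p)$. This fact has been developed in three directions.

The first is to weaken the symmetry. Block-radial functions appear already in \cite{Li}. General compact groups were treated, for Lebesgue norms and the Besov and Triebel--Lizorkin scales, in \cite{HV,Sk,ST,FKM}. In particular, Hebey and Vaugon \cite{HV} showed that the least dimension of an orbit governs the critical exponent. The second direction is to put a weight on the target, as in the H\'enon equation. For weighted Lebesgue spaces, see \cite{Ni,SWW,FSM,OLP} in the radial case and \cite{BaSe,IN} for other symmetries.

The third direction is to allow general norms. Mihula \cite[Theorem~1.1]{Mi} characterized the compactness of the embedding of the radial part of $W^mX(\rn)$ into $Y(\rn)$ for all rearrangement-invariant (r.i.) spaces $X$ and $Y$. He also treated radial functions on balls with the weight $|x|^\alpha$, $\alpha\ge0$. The relations between function spaces behind his theorem were studied further by Mihula and P\'andy \cite{MP}, who proved an abstract version of Lions' compactness lemma (see also \cite{PK}). As far as we know, no characterization in this generality was available for other groups, nor for weighted embeddings on the entire space, even of radial functions.

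In this paper, we pursue all three directions at once. Let $m,n\in\N$, $n\ge2$, let $G$ be a closed subgroup of $O(n)$, and let $\dd\mu_\alpha=|x|^\alpha\dd x$, where $\alpha>-n$. This is the whole range in which $\mu_\alpha$ is locally finite. We study the embedding
\begin{equation}\label{emb}
\cI\colon W^m_GX(\rn)\hookrightarrow Y(\rn,\mu_\alpha),
\end{equation}
where the subscript $G$ indicates the subspace of $G$-invariant functions (see Section~\ref{sec:prel} for the definitions). The group enters only through the numbers
\[
d=\min_{x\ne0}\dim Gx\qquad\text{and}\qquad k=n-d\geq1.
\]
We set
\[
\alpha_*=\begin{cases}\frac{dm}{k-m}&\text{if $m<k$},\\ \infty&\text{if $m\ge k$},\end{cases}
\qquad
\kappa=\begin{cases}d&\text{if $\alpha>0$},\\ n&\text{if $\alpha\le0$},\end{cases}
\qquad
\gamma=\frac{\kappa}{\kappa+\alpha}.
\]

Three quantities describe \eqref{emb}. The first two involve functions on $(0,\infty)$ only. With
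\[
Hf(t)=\int_{t^{n/(n+\alpha)}}^\infty|f(s)|s^{-1+\frac mn}\dd s,
\]
they are defined for $0<a\le1\le b$ by
\[
\cL(a)=\sup_{\|f\|_X\le1}\|H(f\chi_{(0,a)})\|_Y,\qquad
\cD(b)=\sup_{\|f\|_X\le1}\|f^*(t^\gamma)\chi_{(b,\infty)}(t)\|_Y.
\]
The third involves double sequences indexed by
\[
\Lambda=\{(j,i)\in\Z^2: i\le\min\{j,0\}\}.
\]
Set $s_{j,i}=2^{jd+ik}$ and $t_{j,i}=2^{j\alpha}s_{j,i}$. Up to constants, these are the Lebesgue measure and the $\mu_\alpha$-measure of a tube of radius $2^i$ around a $d$-dimensional orbit at distance $2^j$ from the origin. For $c\colon\Lambda\to[0,\infty)$, let
\[
Pc=\bigoplus_{(j,i)\in\Lambda}c_{j,i}\chi_{(0,s_{j,i})},\qquad
Qc=\bigoplus_{j\in\Z}\ \sum_{i\le\min\{j,0\}}2^{im}c_{j,i}\chi_{(0,t_{j,i})},
\]
where $\bigoplus$ denotes a sum of disjointly supported copies. For $N\in\N_0$, set $\Lambda_N=\{(j,i)\in\Lambda: j>N\text{ or }i\le-N\}$, so that $\Lambda_0=\Lambda$, and
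\[
\cM(N)=\sup\{\|Qc\|_Y:\ \|Pc\|_X\le1,\ \spt c\text{ is a finite subset of }\Lambda_N\}.
\]
Our main result is the following. In it, $\varphi_X$ and $\varphi_Y$ are the fundamental functions.

\begin{theorem}\label{thm:main}
Let $m,n\in\N$, $n\ge2$, and $\alpha>-n$. Let $G$ be a closed subgroup of $O(n)$, and let $X$ and $Y$ be r.i.\ spaces. If $d=0$ and $\alpha\ge0$, the embedding \eqref{emb} is never compact. In all other cases, it is compact if and only if
\begin{equation}\label{LD}
\lim_{a\to0^+}\cL(a)=0\qquad\text{and}\qquad\lim_{b\to\infty}\cD(b)=0
\end{equation}
and one of the following conditions holds:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $d\ge1$ and $\alpha<\alpha_*$;
\item\label{A2} $d\ge1$, $\alpha=\alpha_*$, and $\lim_{t\to0^+}t/\varphi_X(t)=0$;
\item\label{A3} $d\ge1$, $\alpha>\alpha_*$, and $\lim_{N\to\infty}\cM(N)=0$;
\item\label{A4} $d=0$, $\alpha<0$, and $\lim_{t\to0^+}\varphi_Y(t)=0$.
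\end{enumerate}
\end{theorem}

For $G=O(n)$, we have $k=1$ and $\alpha_*=\infty$, so \eqref{LD} alone settles the radial problem for every $\alpha>-n$. For $\alpha=0$, this is \cite[Theorem~1.1]{Mi}. The condition on $\cD$ is then the global condition introduced there, and the condition on $\cL$ merges the five local alternatives listed there (cf.\ \cite{KP08,Sl}). Moreover, \eqref{LD} does not depend on $G$ when $\alpha=0$. Hence \emph{the unweighted embedding of $G$-invariant functions is compact if and only if the radial one is compact and every nonzero orbit of $G$ is infinite}. For instance, invariance under the single circle action $z\mapsto e^{\mathrm{i}\theta}z$ on $\mathbb C^{n/2}$ is as good as radial symmetry, for all $X$ and $Y$.

One might hope that \eqref{LD} suffices whenever $d\ge1$. This is false for every $G$, $m$, and $\alpha\ge\alpha_*$ (Remark~\ref{rem:sharp}). Above the threshold, the position and the width of a tube are independent sources of noncompactness, and the effect can be seen in Lorentz spaces. There is a critical pair of exponents $(p,q)$ for which $W^m_GL^{p,r}(\rn)\hookrightarrow L^{q,r}(\rn,\mu_\alpha)$ holds only when $p\le r\le q$ (Theorem~\ref{thm:critical}). In the classical Sobolev--Lorentz embedding, every $r$ is allowed.

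Theorem~\ref{thm:main} is derived from a quantitative result. Let $\beta(\cI)$ be the measure of noncompactness of \eqref{emb}, that is, the infimum of all $\varrho$ such that the unit ball of $W^m_GX(\rn)$ is covered by finitely many sets of diameter at most $\varrho$ in $Y(\rn,\mu_\alpha)$. If \eqref{emb} does not hold as a continuous embedding, we put $\|\cI\|=\beta(\cI)=\infty$. Define the nonincreasing sequence
\[
\Theta(N)=\cL(2^{-Nn})+\cD(2^{N(\kappa+\alpha)})+\cM(N),\quad N\in\N_0.
\]

\begin{theorem}\label{thm:quant}
In the setting of Theorem~\ref{thm:main}, assume that $d\ge1$ or $\alpha<0$. Then
\[
\|\cI\|\approx\Theta(0)\qquad\text{and}\qquad\beta(\cI)\approx\lim_{N\to\infty}\Theta(N),
\]
with constants depending only on $G$, $m$, $n$, and $\alpha$. When $d\ge1$, the term $\cM$ can be omitted from the first formula if $\alpha\le\alpha_*$, and from the second if $\alpha<\alpha_*$.
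\end{theorem}

The upper bounds come from the next inequality, which replaces the tail estimate \cite[Proposition~1.2]{Mi}.

\begin{proposition}\label{prop:upper}
Under the assumptions of Theorem~\ref{thm:quant}, for every $\nu\in\N_0$ there are $R_\nu$ and $C_\nu$ such that
\[
\|u\|_{Y(\rn,\mu_\alpha)}\le C\Theta(\nu)\|u\|_{W^mX}+C_\nu\varphi_Y(1)\|u\|_{W^{m-1,1}(B_{R_\nu})}
\]
for every $u\in W^m_GX(\rn)$. The numbers $C$, $C_\nu$, and $R_\nu$ do not depend on $X$ or $Y$, and $C$ does not depend on $\nu$.
\end{proposition}

The proof in \cite{Mi} works with the radial profile, which has no counterpart here. We start instead from the observation, going back to \cite{Li} (cf.\ \cite{FKM}), that an invariant set cannot occupy much of any one ball, because the ball has many disjoint images under $G$. We combine it with Maz'ya's truncation method \cite{Ma} and with an iteration in the spirit of \cite{KP06,CPS}. This gives a sharp rearrangement inequality on each dyadic annulus. The main work is to sum these inequalities without loss and to compare the resulting two-parameter operator $Q$ with operators in one variable.

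Section~\ref{sec:prel} contains the background. In Section~\ref{sec:inv}, we prove Proposition~\ref{prop:upper} and construct test functions. In Section~\ref{sec:red}, we compare $\cM$ with $\cL$ and $\cD$. Theorems~\ref{thm:main} and~\ref{thm:quant} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:ex} is devoted to examples.

\section{Preliminaries}\label{sec:prel}

The letter $C$ and the constants in $\approx$ depend only on $G$, $m$, $n$, and $\alpha$, unless a further dependence is indicated. We write $B(y,\varrho)$ for open balls, $B_\varrho=B(0,\varrho)$, and $A_j=\{x\in\rn:2^j<|x|<2^{j+1}\}$ for $j\in\Z$.

\subsection{Rearrangements and r.i.\ spaces}
The facts recalled here can be found in \cite[Chapters~1--3]{BS}. For a measurable function $f$ on a $\sigma$-finite measure space, $f_*(\lambda)$ is the measure of $\{|f|>\lambda\}$, $f^*$ is the nonincreasing rearrangement of $f$, and $f^{**}(t)=\frac1t\int_0^tf^*$. An \emph{r.i.\ space} $X$ is a rearrangement-invariant Banach function space over $(0,\infty)$ in the sense of \cite{BS}. In particular, it has the Fatou property. For functions on other measure spaces, we put $\|f\|_X=\|f^*\|_X$. Every r.i.\ space over $\rn$ or $(\rn,\mu_\alpha)$ arises in this way. We write $\|u\|_{\Ymu}$ when $u$ is rearranged with respect to $\mu_\alpha$. Otherwise, rearrangements of functions on $\rn$ refer to the Lebesgue measure.

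We often use the implications
\begin{align}
f_*\le Kg_*\text{ with }K\ge1\quad&\Longrightarrow\quad\|f\|_X\le K\|g\|_X,\label{dil}\\
f^{**}\le g^{**}\quad&\Longrightarrow\quad\|f\|_X\le\|g\|_X.\label{HLP}
\end{align}
By \eqref{dil}, dilations are bounded on $X$. By \eqref{HLP}, so are linear operators bounded on both $L^1$ and $L^\infty$. In particular, replacing a function by its averages over disjoint sets does not increase its norm. The fundamental function $\varphi_X(t)=\|\chi_{(0,t)}\|_X$ is nondecreasing, and $\varphi_X(t)/t$ is nonincreasing. If $X'$ is the associate space of $X$, then
\[
\varphi_X(t)\varphi_{X'}(t)=t\qquad\text{and}\qquad f^*(t)\le f^{**}(t)\le\|f\|_X/\varphi_X(t).
\]

Given countably many functions $f_j$, we denote by $\bigoplus_jf_j$ the function equal to $f_j$ on the $j$th component of the disjoint union of their domains. Its distribution function is $\sum_j(f_j)_*$. Duality and the Hardy--Littlewood inequality give
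\begin{equation}\label{dual}
\Big\|\bigoplus_jf_j\Big\|_Y=\sup\sum_j\int_0^\infty f_j^*g_j,
\end{equation}
where the supremum is over all nonincreasing $g_j\ge0$ with $\|\bigoplus_jg_j\|_{Y'}\le1$. By \eqref{HLP}, we also have
\begin{equation}\label{stack}
\Big\|\bigoplus_jf_j\Big\|_Y\le\Big\|\sum_jf_j^*\Big\|_Y.
\end{equation}
Finally, testing with sequences supported at one point shows that
\begin{equation}\label{cell}
\cM(N)\ge2^{im}\frac{\varphi_Y(t_{j,i})}{\varphi_X(s_{j,i})}\quad\text{for every $(j,i)\in\Lambda_N$}.
\end{equation}

\subsection{Sobolev spaces}
Let $|\nabla^lu|$ be the Euclidean norm of the tensor of all weak derivatives of $u$ of order $l$. The space $W^mX(\rn)$ consists of the $m$-times weakly differentiable functions for which
\[
\|u\|_{W^mX}=\sum_{l=0}^m\|\,|\nabla^lu|\,\|_X<\infty.
\]
A function $u$ is \emph{$G$-invariant} if $u(Ux)=u(x)$ a.e.\ for each $U\in G$. In that case, the functions $|\nabla^lu|$ are also $G$-invariant. Moreover, $|\nabla|\nabla^lu||\le|\nabla^{l+1}u|$ a.e.\ for $l<m$.

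The annulus $A_0$ satisfies the cone condition. Hence, by \cite[Lemma~4.15]{AF} and density, there is $\varrho_0\in(0,1]$ such that
\begin{equation}\label{cone}
|v(x)|\le C\int_{A_0\cap B(x,\varrho)}\big(\varrho^{-n}|v(y)|+|x-y|^{1-n}|\nabla v(y)|\big)\dd y
\end{equation}
for all $v\in W^{1,1}(A_0)$, $0<\varrho\le\varrho_0$, and a.e.\ $x\in A_0$.

\section{Invariant Sobolev functions on \texorpdfstring{$\rn$}{the entire space}}\label{sec:inv}

\subsection{Inequalities on annuli}
The following proposition is the only place in the upper estimates where the geometry of the orbits is used.

\begin{proposition}\label{prop:FK}
There is $\delta_0\in(0,1]$ such that
\[
\|v\|_{L^1(A_0)}\le C\delta^{1/k}\|\nabla v\|_{L^1(A_0)}
\]
whenever $v\in W^{1,1}(A_0)$ is $G$-invariant and $|\{v\ne0\}|\le\delta\le\delta_0$.
\end{proposition}

\begin{proof}
We claim that, for $y\in A_0$ and $0<\varrho\le1$, the orbit $Gy$ contains at least $\varrho^{-d}/C$ points at mutual distances at least $2\varrho$. This is trivial for $d=0$. Let $d\ge1$ and $y_0\in\overline{A_0}$. Since $\dim Gy_0\ge d$, there are $\xi_1,\dots,\xi_d$ in the Lie algebra of $G$ such that $\xi_1y_0,\dots,\xi_dy_0$ are linearly independent. The map $\Psi(z,y)=\exp(\sum_lz_l\xi_l)y$ is smooth, and $D_z\Psi(0,y_0)$ is injective. Hence there is $\varepsilon>0$ such that
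\[
|\Psi(z,y)-\Psi(z',y)|\ge\varepsilon|z-z'|\quad\text{for $z,z'\in[0,\varepsilon]^d$ and $|y-y_0|<\varepsilon$}.
\]
Letting $z$ run through a lattice of mesh $2\varrho/\varepsilon$ proves the claim near $y_0$. The compactness of $\overline{A_0}$ gives it in general.

The set $E=\{v\ne0\}$ is $G$-invariant, so the claim yields $|E\cap B(y,\varrho)|\le C\varrho^d\delta$ for $y\in A_0$. Integrating \eqref{cone} over $x\in E$, we obtain
\[
\|v\|_{L^1(A_0)}\le C_1\varrho^{-k}\delta\|v\|_{L^1(A_0)}+C\varrho\|\nabla v\|_{L^1(A_0)}.
\]
It remains to take $\varrho=(2C_1\delta)^{1/k}$, which is admissible if $\delta_0$ is small enough.
\end{proof}

\begin{proposition}\label{prop:annulus}
Let $j,i\in\Z$, $i\le j$, and $\sigma=2^{jd+ik}$. Let $u\in W^{m,1}(A_j)$ be $G$-invariant, and let $g\ge0$ be nonincreasing and integrable on $(0,\sigma)$. Then
\[
\int_0^\sigma u^*g\le C\int_0^\sigma|\nabla^mu|^*\,W+C\sum_{l=0}^{m-1}2^{il}|\nabla^lu|^{**}(\sigma)\int_0^\sigma g,
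\]
where
\[
W(s)=\sup_{s\le y\le\sigma}(2^{-jd}y)^{m/k}\,\frac1y\int_0^yg.
\]
\end{proposition}

\begin{proof}
Passing to $u(2^jx)$ and $g(2^{jn}s)$, we may assume that $j=0$. For $\theta>0$ and $0<s\le\sigma\le1$, set
\[
S_\theta g(s)=\sup_{s\le y\le\sigma}y^{\theta-1}\int_0^yg.
\]
This is a nonincreasing function, and $W=S_{m/k}g$. We first show that every $G$-invariant $v\in W^{1,1}(A_0)$ satisfies
\begin{equation}\label{first}
\int_0^\sigma v^*g\le C\int_0^\sigma|\nabla v|^*S_{1/k}g+Cv^{**}(\sigma)\int_0^\sigma g.
\end{equation}
We may assume that $v\ge0$. We may also assume that $\sigma\le\delta_0$. Indeed, for $\delta_0<\sigma\le1$ we have $\int_0^\sigma v^*g\le\delta_0^{-1}\int_0^{\delta_0}v^*g$ and $v^{**}(\delta_0)\le\delta_0^{-1}v^{**}(\sigma)$, and $S_{1/k}g$ increases with $\sigma$.

For $l\in\N_0$, put $\sigma_l=2^{-l}\sigma$, $\lambda_l=v^*(\sigma_l)$, and $E_l=\{\lambda_l<v<\lambda_{l+1}\}$. The truncation $v_l=\min\{(v-\lambda_l)_+,\lambda_{l+1}-\lambda_l\}$ is $G$-invariant and vanishes outside a set of measure at most $\sigma_l$. By Proposition~\ref{prop:FK},
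\[
(\lambda_{l+1}-\lambda_l)\sigma_{l+1}\le\|v_l\|_{L^1(A_0)}\le C\sigma_l^{1/k}\int_{E_l}|\nabla v|.
\]
Since $v^*\le\lambda_0+\sum_l(\lambda_{l+1}-\lambda_l)\chi_{(0,\sigma_l)}$ on $(0,\sigma)$, it follows that
\[
\int_0^\sigma v^*g\le v^*(\sigma)\int_0^\sigma g+C\int_{A_0}|\nabla v|\,w,\qquad\text{where }w=\sum_lS_{1/k}g(\sigma_l)\chi_{E_l}.
\]
The sets $E_l$ are disjoint, and $|\bigcup_{l'\ge l}E_{l'}|\le\sigma_l$. Hence $w^*\le\chi_{(0,\sigma)}S_{1/k}g$, and \eqref{first} follows from the Hardy--Littlewood inequality.

Next, for $s<y\le\sigma$ we have $S_\theta g(s)\le S_\theta g(y)+(s^{\theta-1}+y^{\theta-1})\int_0^yg$. Integration in $s$ gives $\int_0^yS_\theta g\le(2+1/\theta)\,yS_\theta g(y)$. Consequently,
\begin{equation}\label{iter}
S_{1/k}S_\theta g\le(2+1/\theta)S_{\theta+1/k}g,\qquad\int_0^\sigma S_\theta g\le(2+1/\theta)\sigma^\theta\int_0^\sigma g.
\end{equation}
Apply \eqref{first} to $u$ and $g$, and then to $|\nabla^lu|$ and $S_{l/k}g$ for $l=1,\dots,m-1$. Since $\sigma^{l/k}=2^{il}$, the assertion follows from \eqref{iter}.
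\end{proof}

\subsection{Summation over annuli}
From now until the end of Section~\ref{sec:red}, we assume that $d\ge1$ or $\alpha<0$. Thus $\kappa\ge1$ and $\kappa+\alpha>0$. We write
\[
\Delta_jh(t)=h(2^{-j\alpha}t).
\]
When $\alpha<0$, splitting the sum at $2^{jn}=e$ shows that
\begin{equation}\label{geom}
\sum_{j\in\Z}2^{j\alpha}\min\{2^{jn},e\}\le Ce^{1+\alpha/n}=Ce^{1/\gamma}\quad\text{for every $e\ge0$}.
\end{equation}

\begin{proposition}\label{prop:tail}
Let $\sigma\ge1$, and let $h\ge0$ be nonincreasing on $(0,\infty)$ and constant on $(0,\sigma)$. Then
\begin{equation}\label{tail1}
\|h(t^\gamma)\|_Y\le C\cD(\sigma^{1/\gamma})\|h\|_X.
\end{equation}
Suppose in addition that $h=(\bigoplus_jh_j)^*$, where each $h_j\ge0$ is nonincreasing, vanishes outside $(0,C2^{jn})$, and, if $\alpha>0$, is constant on $(0,2^{jd})$. Then
\begin{equation}\label{tail2}
\Big\|\bigoplus_j\Delta_jh_j\Big\|_Y\le C\cD(\sigma^{1/\gamma})\|h\|_X.
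\end{equation}
\end{proposition}

\begin{proof}
Let $b=\sigma^{1/\gamma}$ and $f(s)=h(2^{-\gamma}s)$. The rearrangement of $f(t^\gamma)\chi_{(b,\infty)}(t)$ is $h(((t+b)/2)^\gamma)$ a.e., and this is at least $h(t^\gamma)$ both for $t<b$ and for $t\ge b$. Since $\|f\|_X\le2^\gamma\|h\|_X$, we get \eqref{tail1}.

Fix $\lambda>0$, and put $e_j=(h_j)_*(\lambda)$ and $e=\sum_je_j$. We claim that $\sum_j2^{j\alpha}e_j\le Ce^{1/\gamma}$. This is trivial for $\alpha=0$ and follows from \eqref{geom} for $\alpha<0$. For $\alpha>0$, the inequality $e_j>0$ forces $2^{jd}\le e$, so the sum is at most $e^{1+\alpha/d}=e^{1/\gamma}$. As $e^{1/\gamma}$ is the measure of $\{t:h(t^\gamma)>\lambda\}$, \eqref{tail2} follows from \eqref{dil} and \eqref{tail1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We may assume that $\|u\|_{W^mX}\le1$. Set $\sigma=2^{\nu\kappa}$, and let $N\ge\nu$ be the least integer such that
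\begin{equation}\label{choiceN}
2^{Nd}\ge\sigma\quad\text{if $d\ge1$},\qquad 2^{N\alpha}\sigma\le2^{(\nu+1)\alpha}\quad\text{if $d=0$}.
\end{equation}
Put $R_\nu=2^{N+1}$ and $I=\|u\|_{W^{m-1,1}(B_{R_\nu})}$. Let $i_j$ be the largest $i$ with $(j,i)\in\Lambda_N$. Thus $i_j=j$ for $j\le-N$, $i_j=-N$ for $-N<j\le N$, and $i_j=0$ for $j>N$. Define $\sigma_j=s_{j,i_j}$ and
\[
F_j=\chi_{A_j}\sum_{l=0}^{m-1}2^{i_jl}|\nabla^lu|,\qquad h_j=F_j^{**}(\sigma_j)\chi_{(0,\sigma_j)}+F_j^*\chi_{[\sigma_j,\infty)}.
\]
Each $h_j$ is nonincreasing and vanishes outside $(0,C2^{jn})$. It is obtained from $F_j^*$ by averaging over $(0,\sigma_j)$, so $\|\bigoplus_jh_j\|_X\le1$. We first prove that
\begin{equation}\label{step1}
\|u\|_{\Ymu}\le C\cM(N)+C\Big\|\bigoplus_j\Delta_jh_j\Big\|_Y.
\end{equation}

Since $|x|^\alpha\approx2^{j\alpha}$ on $A_j$, \eqref{dil} gives $\|u\|_{\Ymu}\le C\|\bigoplus_j\Delta_j(u\chi_{A_j})^*\|_Y$. Let $g_j$ be as in \eqref{dual}. We apply Proposition~\ref{prop:annulus} with $i=i_j$ and $g(s)=2^{j\alpha}g_j(2^{j\alpha}s)$, and on $(\sigma_j,\infty)$ we use $|u|\chi_{A_j}\le F_j$. This gives
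\begin{equation}\label{onej}
\int_0^\infty g_j\,\Delta_j(u\chi_{A_j})^*\le C\int_0^\infty(|\nabla^mu|\chi_{A_j})^*W_j+C\int_0^\infty g_j\,\Delta_jh_j,
\end{equation}
where $W_j$ is the corresponding function $W$, extended by zero. Let
\[
w_{j,i}=\frac{2^{im}}{s_{j,i}}\int_0^{t_{j,i}}g_j\quad\text{for $(j,i)\in\Lambda_N$},
\]
and let $w_{j,i}=0$ otherwise. For $s_{j,i-1}<y\le s_{j,i}$, the expression under the supremum defining $W_j$ is at most $2^kw_{j,i}$. Hence $W_j(s)>2^k\lambda$ implies that $s\le s_{j,i}$ for some $i$ with $w_{j,i}>\lambda$. Therefore, $\|\bigoplus_jW_j\|_{X'}\le2^k\|Pw\|_{X'}$. By duality, averaging, and the Fatou property, $\|Pw\|_{X'}$ is the supremum of $\sum c_{j,i}w_{j,i}s_{j,i}$ over the sequences $c$ admissible in the definition of $\cM(N)$. For such $c$,
\[
\sum_{j,i}c_{j,i}w_{j,i}s_{j,i}=\sum_j\int_0^\infty g_j\sum_i2^{im}c_{j,i}\chi_{(0,t_{j,i})}\le\|Qc\|_Y\le\cM(N).
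\]
Summing \eqref{onej} over $j$ and using the H\"older inequality, we arrive at \eqref{step1}. Since $\cM(N)\le\cM(\nu)$, it remains to estimate the last term in \eqref{step1}. We split it into three parts.

\emph{The range $j>N$.} Here $\sigma_j=2^{jd}$. If $d\ge1$, then $h=(\bigoplus_{j>N}h_j)^*$ is constant on $(0,\sigma)$ by \eqref{choiceN}. So \eqref{tail2} bounds this part by $C\cD(\sigma^{1/\gamma})=C\cD(2^{\nu(\kappa+\alpha)})$.

If $d=0$, put $\lambda=h^*(\sigma)$ and write $h_j=\min\{h_j,\lambda\}+(h_j-\lambda)_+$. The first summands are handled by \eqref{tail2} as before. The second ones are bounded by $F_j^{**}(1)\le1/\varphi_X(1)$, and their supports have total measure at most $\sigma$. After applying $\Delta_j$, that measure is at most $2^{N\alpha}\sigma\le2^{(\nu+1)\alpha}$. Their contribution is therefore at most $\varphi_Y(2^{(\nu+1)\alpha})/\varphi_X(1)$, which does not exceed $\cM(\nu)$ by \eqref{cell} with $(j,i)=(\nu+1,0)$.

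\emph{The range $-N-1\le j\le N$.} Here $h_j\le\sigma_j^{-1}\int F_j\le C_\nu I$, and the supports of the functions $\Delta_jh_j$ have total measure at most $C_\nu$. This part is thus at most $C_\nu\varphi_Y(1)I$.

\emph{The range $j\le-N-2$.} Here $h_j\le2^{-jn}\int F_j$. Suppose for a moment that $u$ is smooth. Let $l<m$, $|\omega|=1$, $\varrho\in(2^j,2^{j+1})$, and $\varrho'\in(2^{-N-1},2^{-N})$. Taylor's formula along the ray through $\omega$, centered at $\varrho'\omega$, gives
\[
\varrho^l|\nabla^lu(\varrho\omega)|\le C\sum_{l'<m}|\nabla^{l'}u(\varrho'\omega)|+C\int_{2^j}^{2^{-N}}|\nabla^mu(r\omega)|r^{m-1}\dd r.
\]
Let $f(s)$ be the mean of $|\nabla^mu|$ over the sphere $\{|x|^n=s\}$ for $s<2^{-Nn}$, and let $f(s)=0$ otherwise. Averaging in $\omega$, $\varrho$, and $\varrho'$, we get
\[
h_j\le2^{-jn}\int F_j\le C_\nu I+C\,Hf(2^{j(n+\alpha)}).
\]
By approximation in $W^{m,1}(B_{R_\nu})$, this holds without the smoothness assumption. Taking spherical means is bounded on $L^1$ and $L^\infty$, so $\|f\|_X\le C$. The function $\Delta_jh_j$ vanishes outside $(0,C2^{j(n+\alpha)})$. Moreover, $Hf\ge Hf(2^{j(n+\alpha)})$ on the interval $(2^{(j-1)(n+\alpha)},2^{j(n+\alpha)})$, and these intervals are disjoint and of length comparable to $2^{j(n+\alpha)}$. By \eqref{dil}, this part is at most
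\[
C_\nu\varphi_Y(1)I+C\|Hf\|_Y\le C_\nu\varphi_Y(1)I+C\cL(2^{-\nu n}).\qedhere
\]
\end{proof}

\subsection{Test functions}\label{sub:test}
The following construction of the functions $\phi_{j,i}$ is valid for all $d$ and $\alpha$. Fix an orbit $\mathcal O$ of dimension $d$ on the sphere $\{|x|=3/2\}$. It is a compact submanifold of $\rn$, so its $r$-neighborhood has measure comparable to $r^k$ for $0<r\le1$. For $(j,i)\in\Lambda$, the tube
\[
T_{j,i}=\{x:\dist(x,2^j\mathcal O)<2^{i-2}\}
\]
is $G$-invariant and contained in $A_j$, and it satisfies $|T_{j,i}|\approx s_{j,i}$ and $\mu_\alpha(T_{j,i})\approx t_{j,i}$. Convolving the characteristic function of the $3\cdot2^{i-4}$-neighborhood of $2^j\mathcal O$ with a radial mollifier supported in $B_{2^{i-5}}$, we obtain a smooth $G$-invariant function $\phi_{j,i}$ such that
\begin{equation}\label{phi}
\chi_{T_{j,i-1}}\le\phi_{j,i}\le\chi_{T_{j,i}},\qquad|\nabla^l\phi_{j,i}|\le C2^{-il}\chi_{T_{j,i}\setminus T_{j,i-1}}\quad(1\le l\le m).
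\end{equation}
The set $\Sigma=\{0\}\cup\bigcup_{j\in\Z}2^j\mathcal O$ is closed and has measure zero. Let $\mathcal F_N$ be the set of all $G$-invariant $u\in C_c^\infty(\rn)$ with $\|u\|_{W^mX}\le1$ that vanish on
\[
\{x:|x|<2^N,\ \dist(x,\Sigma)\ge2^{2-N}\}.
\]

\begin{proposition}\label{prop:lower}
For every $N\in\N_0$, we have $\Theta(N)\le C\sup_{u\in\mathcal F_N}\|u\|_{\Ymu}$.
\end{proposition}

\begin{proof}
We treat the three terms of $\Theta(N)$ separately. In each case, the function $u$ that we construct vanishes on the required set.

Let $c$ be admissible in the definition of $\cM(N)$, and set $u=\sum2^{im}c_{j,i}\phi_{j,i}$. The sets $T_{j,i}\setminus T_{j,i-1}$ are disjoint and $i\le0$. Hence \eqref{phi} and \eqref{dil} give $\|\,|\nabla^lu|\,\|_X\le C\|Pc\|_X\le C$ for $1\le l\le m$. Furthermore,
\[
\|u\|_X\le\sum_{i\le0}2^{im}\Big\|\sum_jc_{j,i}\chi_{T_{j,i}}\Big\|_X\le C.
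\]
For fixed $j$, the tubes are nested. So $u\ge\sum2^{im}c_{j,i}\chi_{T_{j,i-1}}$ and \eqref{dil} yield $\|Qc\|_Y\le C\|u\|_{\Ymu}$.

Next, let $f\ge0$ vanish outside $(0,2^{-Nn})$, with $\|f\|_X\le1$. By the Fatou property, we may assume that $f$ also vanishes near $0$. Let $c_i$ be the mean of $f$ over $(2^{in},2^{(i+1)n})$. Fix a smooth radial $\psi$ with $\chi_{B_2}\le\psi\le\chi_{B_4}$, and set
\[
u(x)=\sum_{i<-N}2^{im}c_i\psi(2^{-i}x).
\]
The derivatives of the summands live on the disjoint annuli $A_{i+1}$, whose measures are comparable to $2^{in}$. As above, we get $\|u\|_{W^mX}\le C$. Moreover, $Hf(|x|^{n+\alpha})\le Cu(x)$, and $\mu_\alpha(B_r)$ is a constant multiple of $r^{n+\alpha}$. Hence $\|Hf\|_Y\le C\|u\|_{\Ymu}$.

Finally, let $\|f\|_X\le1$. For $j\ge0$, put $\zeta_j=\phi_{j,0}$ if $\alpha>0$. If $\alpha\le0$, put $\zeta_j(x)=\zeta(2^{-j}x)$, where $\zeta\in C_c^\infty(A_0)$ is radial, $0\le\zeta\le1$, and $\zeta=1$ on some smaller annulus. In both cases, $\zeta_j$ is supported in $A_j$, its derivatives up to order $m$ are bounded by $C$, and
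\[
|\spt\zeta_j|\le C2^{j\kappa},\qquad\mu_\alpha(\{\zeta_j=1\})\ge2^{j(\kappa+\alpha)}/C.
\]
Set $u=\sum_{j=N}^Jf^*(2^{j\kappa})\zeta_j$. Since $f^*\ge f^*(2^{j\kappa})$ on the disjoint intervals $(2^{j\kappa-1},2^{j\kappa})$, we have $\|u\|_{W^mX}\le C$. Since $f^*(t^\gamma)\le f^*(2^{j\kappa})$ for $t\ge2^{j(\kappa+\alpha)}$, we also have
\[
\|f^*(t^\gamma)\chi_{(2^{N(\kappa+\alpha)},\,2^{(J+1)(\kappa+\alpha)})}(t)\|_Y\le C\|u\|_{\Ymu}.
\]
Letting $J\to\infty$ finishes the proof.
\end{proof}

\section{Reduction to one variable}\label{sec:red}

We now determine when $\cM$ is controlled by $\cL$ and $\cD$. The limits of these monotone quantities are denoted by $\cM(\infty)$, $\cL(0^+)$, and $\cD(\infty)$. Put
\[
\alpha_+=\max\{\alpha,0\}\qquad\text{and}\qquad\eta=\frac{(d+\alpha_+)m}{k}.
\]
If $d\ge1$, then $\eta>0$, and $\eta-\alpha_+$ has the same sign as $\alpha_*-\alpha$. This is how the threshold arises.

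\begin{proposition}\label{prop:red}
Let $d\ge1$ and $\alpha\le\alpha_*$. Then $\cM(0)\le C(\cL(1)+\cD(1))$. If, in addition, $\alpha<\alpha_*$ or $\varphi_{X'}(0^+)=0$, then $\cM(\infty)\le C(\cL(0^+)+\cD(\infty))$.
\end{proposition}

\begin{proof}
Let $c$ be finitely supported with $\|Pc\|_X\le1$. For $\sigma>0$, the standard splitting of $c$ at the level $\lambda=(Pc)^*(\sigma)$ is
\begin{equation}\label{split}
c=c'+\min\{c,\lambda\},\qquad c'=(c-\lambda)_+,\qquad\|Pc'\|_{L^1}+\sigma\lambda=\int_0^\sigma(Pc)^*.
\end{equation}
Set $\tau_{j,i}=2^{j\alpha_+}s_{j,i}$ and fix $\tau\ge1$. By the triangle inequality, we can treat separately the three parts of $c$ on which $\tau_{j,i}\le1/\tau$, $\tau_{j,i}\ge\tau$, and $1/\tau<\tau_{j,i}<\tau$.

\emph{Small tubes.} Suppose that $\tau_{j,i}\le1/\tau$ on $\spt c$. Define $\varrho=\varrho_{j,i}$ and $z=z_{j,i}$ by $\varrho^{n+\alpha_+}=\tau_{j,i}$ and $z=2^j/\varrho$. Since $i\le j$, we have $z\ge1$, and a direct computation shows that
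\begin{equation}\label{rhoz}
2^{im}=\varrho^mz^{-\eta},\qquad s_{j,i}=\varrho^nz^{-\alpha_+},\qquad t_{j,i}\le\varrho^{n+\alpha}.
\end{equation}
Set
\[
f=\sum_{j,i}c_{j,i}z_{j,i}^{-\eta}\chi_{(\varrho_{j,i}^n/2,\ \varrho_{j,i}^n)}.
\]
As $\eta\ge\alpha_+$, \eqref{rhoz} gives $\|f\|_{L^1}\le\|Pc\|_{L^1}$. Given $s>0$ and $j$, at most $C$ indices $i$ satisfy $s<\varrho_{j,i}^n<2s$, and for them $1\le z_{j,i}\approx2^js^{-1/n}$. Summing a geometric series in $j$, we get $\|f\|_{L^\infty}\le C\max c$. Since $f$ depends linearly on $c$, \eqref{split} and \eqref{HLP} imply that $\|f\|_X\le C$. By \eqref{rhoz} again,
\[
\sum_{j,i}2^{im}c_{j,i}\chi_{(0,t_{j,i})}(t)\le C\,Hf(2^{-(n+\alpha)/n}t).
\]
Together with \eqref{stack}, this yields
\begin{equation}\label{small}
\|Qc\|_Y\le C\cL(\tau^{-n/(n+\alpha_+)}).
\end{equation}

\emph{Large tubes.} Suppose that $\tau_{j,i}\ge\tau$ on $\spt c$. We claim that
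\begin{equation}\label{large}
\|Qc\|_Y\le C\cD(\tau^{\min\{1,1/\gamma\}}).
\end{equation}
If $\alpha\le0$, set $h_j=\sum_i2^{im}c_{j,i}\chi_{(0,s_{j,i})}$. These functions are constant on $(0,\tau)$ and vanish outside $(0,2^{jn})$. Moreover, $Qc=\bigoplus_j\Delta_jh_j$ and $\|\bigoplus_jh_j\|_X\le\sum_{i\le0}2^{im}\le2$. So \eqref{large} follows from \eqref{tail2}.

Let $\alpha>0$, so that $\gamma=d/(d+\alpha)<1$. The function $h(s)=(Qc)^*(s^{1/\gamma})$ is constant on $(0,\tau^\gamma)$. In view of \eqref{tail1}, it suffices to show that $\|h\|_X\le C$. Let $\sigma$, $\lambda$, and $c'$ be as in \eqref{split}. Since $Qc\le Qc'+2\lambda$, we have
\[
\int_0^\sigma h\le2\sigma\lambda+\int_0^\infty(Qc')_*(y)^\gamma\dd y\le2\sigma\lambda+\sum_{j,i}2^{im}c'_{j,i}t_{j,i}^\gamma.
\]
In the second step, we used the subadditivity of $x\mapsto x^\gamma$ to separate the indices $j$, and then the layer cake formula for each $j$. The inequality $\eta\ge\alpha$ means that $m+k\gamma\ge k$. As $i\le0$, it gives
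\[
2^{im}t_{j,i}^\gamma=2^{jd+i(m+k\gamma)}\le s_{j,i}.
\]
Hence $\int_0^\sigma h\le2\int_0^\sigma(Pc)^*$ for every $\sigma$, and $\|h\|_X\le2$ by \eqref{HLP}. This proves \eqref{large}.

For $\tau=1$, there is no third part, so \eqref{small} and \eqref{large} prove the first assertion.

\emph{The remaining tubes.} Suppose that $\spt c\subseteq\Lambda_N$ and $1/\tau<\tau_{j,i}<\tau$ on $\spt c$. Then $j(d+\alpha_+)+ik$ is bounded on $\spt c$. So for each $j$ at most $C_\tau$ indices $i$ occur, and only indices $j\ge j_N$ occur, where $j_N\to\infty$ as $N\to\infty$ for fixed $\tau$. Let $N$ be so large that $j_N\geq0$. On $\spt c$, we have $t_{j,i}\le\tau$ and, with constants depending on $\tau$, $2^{im}\approx2^{-j\eta}$ and $s_{j,i}\approx2^{-j\alpha_+}$. In particular,
\[
\|Qc\|_Y\le\varphi_Y(\tau)\sum_{j,i}2^{im}c_{j,i}.
\]
If $\eta>\alpha_+$, we use $c_{j,i}\le1/\varphi_X(s_{j,i})\le C_\tau2^{j\alpha_+}/\varphi_X(1)$ to bound the sum by $C_\tau2^{-j_N(\eta-\alpha_+)}/\varphi_X(1)$. If $\eta=\alpha_+$, then $\alpha>0$, and the H\"older inequality bounds the sum by
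\[
C_\tau\|Pc\|_{L^1}\le C_\tau\varphi_{X'}(C_\tau2^{-j_N\alpha}).
\]
Under our assumptions, the relevant bound tends to $0$ as $N\to\infty$. The second assertion follows on letting first $N\to\infty$ and then $\tau\to\infty$.
\end{proof}

\begin{proposition}\label{prop:d0}
Let $d=0$, $\alpha<0$, and $\varphi_Y(0^+)=0$. Then $\cM(\infty)\le C\cL(0^+)$.
\end{proposition}

\begin{proof}
Now $s_{j,i}=2^{in}$. Let $N\ge\nu\ge0$, and let $c$ be admissible in the definition of $\cM(N)$. Write $c=c'+c''$, where $c'$ is the part of $c$ with $i\le-\nu$. Put $e_i=\max_jc'_{j,i}$ and
\[
f=\sum_ie_i\chi_{(2^{(i-1)n},2^{in})},\qquad V=\sum_i2^{im}e_i\chi_{(0,2^{in})}.
\]
Then $\|f\|_X\le1$, $f$ vanishes outside $(0,2^{-\nu n})$, and $V(t^\gamma)\le C\,Hf(2^{-(n+\alpha)}t)$. The $j$th component of $Qc'$ exceeds $\lambda$ on a set of measure at most $2^{j\alpha}\min\{2^{jn},V_*(\lambda)\}$. By \eqref{geom} and \eqref{dil},
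\[
\|Qc'\|_Y\le C\|V(t^\gamma)\|_Y\le C\cL(2^{-\nu n}).
\]
On $\spt c''$, we have $j>N$ and $c_{j,i}\le1/\varphi_X(2^{-\nu n})$. Hence
\[
\|Qc''\|_Y\le\frac{2}{\varphi_X(2^{-\nu n})}\,\varphi_Y\Big(\sum_{j>N}2^{j\alpha}\Big).
\]
Let $N\to\infty$ and then $\nu\to\infty$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:quant}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Proposition~\ref{prop:lower} with $N=0$ gives $\Theta(0)\le C\|\cI\|$. The H\"older inequality gives
\begin{equation}\label{loc}
\|u\|_{W^{m,1}(B_{R_\nu})}\le C_\nu\|u\|_{W^mX}/\varphi_X(1),
\end{equation}
and $\varphi_Y(1)/\varphi_X(1)\le\cM(0)$ by \eqref{cell}. So Proposition~\ref{prop:upper} with $\nu=0$ gives $\|\cI\|\le C\Theta(0)$.

Suppose that $\Theta(\nu)<\infty$. Then $\cI$ is bounded by Proposition~\ref{prop:upper} and \eqref{loc}. By \eqref{loc} and the Rellich--Kondrachov theorem, for each $\varepsilon>0$ the unit ball of $W^m_GX(\rn)$ splits into finitely many sets of diameter at most $\varepsilon$ in $W^{m-1,1}(B_{R_\nu})$. By Proposition~\ref{prop:upper}, their diameters in $Y(\rn,\mu_\alpha)$ are at most $2C\Theta(\nu)+C_\nu\varphi_Y(1)\varepsilon$. Hence $\beta(\cI)\le2C\Theta(\nu)$.

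Conversely, let $\beta(\cI)<\varrho<\infty$. By Proposition~\ref{prop:lower}, there are $u_N\in\mathcal F_N$ with $\Theta(N)\le C\|u_N\|_{\Ymu}$. They converge to $0$ pointwise outside $\Sigma$, hence a.e. Some subsequence lies in a single set of diameter at most $\varrho$ in $Y(\rn,\mu_\alpha)$. Along this subsequence, Fatou's lemma yields
\[
\|u_N\|_{\Ymu}\le\liminf_{N'\to\infty}\|u_N-u_{N'}\|_{\Ymu}\le\varrho.
\]
Thus $\lim_{N\to\infty}\Theta(N)\le C\beta(\cI)$. The last sentence of the theorem follows from Proposition~\ref{prop:red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=0$ and $\alpha\ge0$. The functions $\phi_{j,0}$, $j\ge0$, from Subsection~\ref{sub:test} are bounded in $W^m_GX(\rn)$ and have disjoint supports. Their norms in $Y(\rn,\mu_\alpha)$ are at least $\varphi_Y(1)/C$. So \eqref{emb} is not compact.

In all other cases, Theorem~\ref{thm:quant} shows that \eqref{emb} is compact if and only if \eqref{LD} holds and $\cM(\infty)=0$. This settles the case $d\ge1$, $\alpha>\alpha_*$. By Propositions~\ref{prop:red} and~\ref{prop:d0}, \eqref{LD} together with any of \ref{A1}, \ref{A2}, and \ref{A4} implies $\cM(\infty)=0$.

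It remains to show that $\cM(\infty)=0$ implies the limit conditions in \ref{A2} and \ref{A4}. If $d=0$ and $\alpha<0$, then \eqref{cell} with $i=0$ and $j\to\infty$ gives $\varphi_Y(0^+)=0$. If $d\ge1$ and $\alpha>0$, take $j\ge0$ and $i=-\lceil j(d+\alpha)/k\rceil$. Then
\begin{equation}\label{unit}
t_{j,i}\approx1,\qquad s_{j,i}\approx2^{-j\alpha},\qquad2^{im}\approx2^{j(\alpha-\eta)}s_{j,i}.
\end{equation}
For $\alpha=\alpha_*$, we have $\eta=\alpha$. So \eqref{cell} gives $s_{j,i}/\varphi_X(s_{j,i})\to0$ as $j\to\infty$, and the monotonicity of $t/\varphi_X(t)$ finishes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

Throughout this section, $d\ge1$, and constants may also depend on the exponents of the spaces. We begin with the sharpness of the threshold.

\begin{remark}\label{rem:sharp}
Let $m<k$, $\alpha\ge\alpha_*$, $X=L^1$, and $Y=L^1+L^\infty$. Estimating the norm of $Y$ by those of $L^1$ and $L^\infty$, respectively, we get $\cL(a)\le a^{(m+\alpha)/n}$ and $\cD(b)\le b^{-\gamma}$. So \eqref{LD} holds. However, \eqref{cell} and \eqref{unit} show that $\cM(\infty)>0$, and that $\cM(\infty)=\infty$ if $\alpha>\alpha_*$. Thus \eqref{emb} is not compact, and for $\alpha>\alpha_*$ it does not even hold.
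\end{remark}

Next, we consider the Lorentz spaces $L^{p,r}$, with $1<p<\infty$ and $1\le r\le\infty$. They are given by the functional $\|t^{1/p-1/r}f^*(t)\|_{L^r(0,\infty)}$, which is equivalent to an r.i.\ norm. For $1<p,q<\infty$ and $1\le p_1,q_1\le\infty$, we study
\begin{equation}\label{lor}
W^m_GL^{p,p_1}(\rn)\hookrightarrow L^{q,q_1}(\rn,\mu_\alpha).
\end{equation}

\begin{theorem}\label{thm:lor}
The embedding \eqref{lor} is compact if and only if
\begin{equation}\label{three}
\frac{n+\alpha}q>\frac np-m,\qquad\frac kq>\frac kp-m,\qquad\text{and}\qquad\frac1q<\frac\gamma p.
\end{equation}
\end{theorem}

\begin{proof}
Put $a_1=d/p-(d+\alpha)/q$ and $a_2=m+k/q-k/p$. The first two inequalities in \eqref{three} say that $a_2>a_1$ and $a_2>0$. The right-hand side of \eqref{cell} is comparable to $2^{-ja_1+ia_2}$. Letting $i=j\to-\infty$, and then $i\to-\infty$ with $j=0$, we see that both are necessary. The third is necessary because $f=\chi_{(0,(2b)^\gamma)}$ shows that $\cD(b)\ge b^{1/q-\gamma/p}/C$.

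Conversely, assume \eqref{three}. The unit ball of $L^{p,p_1}$ satisfies $f^{**}(t)\le Ct^{-1/p}$. This gives $\cD(b)\le Cb^{1/q-\gamma/p}$ and, after splitting $f$ over the intervals $(2^{in},2^{(i+1)n})$, also $\cL(2^{-Nn})\le C\sum_{i<-N}2^{i(a_2-a_1)}$. So \eqref{LD} holds, which suffices if $\alpha\le0$. If $\alpha>0$, the third inequality means that $a_1>0$. The triangle inequality gives $\cM(N)\le C\sum_{(j,i)\in\Lambda_N}2^{-ja_1+ia_2}$. The series over $\Lambda$ converges, so $\cM(\infty)=0$.
\end{proof}

When $\alpha>\alpha_*$, there is one pair with $1<p<q<\infty$ for which all three inequalities in \eqref{three} become equalities, namely
\begin{equation}\label{crit}
\frac1p=\frac{(d+\alpha)m}{k\alpha},\qquad\frac1q=\frac{dm}{k\alpha}.
\end{equation}
At this pair, the two-parameter structure of $\cM$ is visible.

\begin{theorem}\label{thm:critical}
Let $\alpha>\alpha_*$, and let $p$ and $q$ be given by \eqref{crit}. The embedding \eqref{lor} holds if and only if
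\[
\max\{p,p_1\}\le\min\{q,q_1\}.
\]
\end{theorem}

\begin{proof}
By \eqref{crit}, we have $2^{im}=s_{j,i}^{1/p}t_{j,i}^{-1/q}$. For each $j=1,\dots,J$, choose one index $i=i(j)$ and put $c_{j,i}=s_{j,i}^{-1/p}$. Set all other entries to zero. Then
\[
Pc=\bigoplus_js_{j,i}^{-1/p}\chi_{(0,s_{j,i})}\qquad\text{and}\qquad Qc=\bigoplus_jt_{j,i}^{-1/q}\chi_{(0,t_{j,i})}.
\]
The norm $\|Pc\|_{L^{p,p_1}}$ is comparable to $J^{1/p}$ if $s_{j,i}\approx1$, and to $J^{1/p_1}$ if $s_{j,i}$ is comparable to a nonconstant geometric progression. The analogous statement holds for $Qc$. Consider the three choices
\[
i=0,\qquad i=-\lceil jd/k\rceil,\qquad i=-\lceil j(d+\alpha)/k\rceil.
\]
In the first, both $s_{j,i}$ and $t_{j,i}$ are geometric. In the second, $s_{j,i}\approx1$ and $t_{j,i}\approx2^{j\alpha}$. In the third, $s_{j,i}\approx2^{-j\alpha}$ and $t_{j,i}\approx1$. Hence $\cM(0)<\infty$ forces $p_1\le q_1$, $p\le q_1$, and $p_1\le q$, respectively. By Theorem~\ref{thm:quant}, the condition is necessary.

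For sufficiency, the nesting of Lorentz spaces allows us to assume that $p_1=q_1=r\in[p,q]$. We use the Hardy inequality
\begin{equation}\label{hardy}
\Big\|\int_t^\infty|f(s)|s^{\theta-1}\dd s\Big\|_{L^{\tilde q,r}}\le C\|f\|_{L^{p,r}},\qquad\theta>0,\quad\frac1{\tilde q}=\frac1p-\theta>0,
\end{equation}
which holds for $1\le r\le\infty$ by the Marcinkiewicz interpolation theorem. With $\theta=m/n$ and a change of variables, it gives $\cL(1)<\infty$. Since $q\gamma=p$, a change of variables also gives $\cD(1)<\infty$.

Given $c$, let $f_j=\sum_ic_{j,i}\chi_{(s_{j,i},2s_{j,i})}$, so that $\bigoplus_jf_j$ is equimeasurable with $Pc$. The $j$th component $U_j$ of $Qc$ satisfies
\[
U_j(t)\le C2^{-jdm/k}\int_{2^{-j\alpha}t}^\infty f_j(s)s^{-1+\frac mk}\dd s.
\]
Since $\alpha/q=dm/k$, \eqref{hardy} with $\theta=m/k$ gives $\|U_j\|_{L^{q,r}}\le C\|f_j\|_{L^{p,r}}$, uniformly in $j$. Now $\|f\|_{L^{p,r}}^r=p\int_0^\infty\lambda^{r-1}f_*(\lambda)^{r/p}\dd\lambda$. The function $x^{r/q}$ is subadditive, and $x^{r/p}$ is superadditive. Therefore (cf.\ \cite{CHK}),
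\[
\|Qc\|_{L^{q,r}}^r\le\sum_j\|U_j\|_{L^{q,r}}^r\le C\sum_j\|f_j\|_{L^{p,r}}^r\le C\|Pc\|_{L^{p,r}}^r.
\]
So $\cM(0)<\infty$, and Theorem~\ref{thm:quant} applies.
\end{proof}

\begin{remark}
In \ref{A3}, it is not enough to test $\cM$ on single tubes, as in \eqref{cell}. Let $p$ and $q$ be as in \eqref{crit}, $0<\varepsilon<1-1/p$, and $\ell(t)=1+|\log t|$. Consider the Lorentz--Zygmund spaces given, up to equivalent norms, by
\[
\|f\|_X=\int_0^\infty t^{\frac1p-1}\ell(t)^\varepsilon f^*(t)\dd t,\qquad\|f\|_Y=\int_0^\infty t^{\frac1q-1}\ell(t)^{-\varepsilon}f^*(t)\dd t.
\]
Since $X\hookrightarrow L^{p,1}$, \eqref{hardy} with $r=1$ gives $\cL(a)\le C\ell(a)^{-\varepsilon}$. Splitting the integral defining $\|\cdot\|_Y$ at $b$ gives $\cD(b)\le C\ell(b)^{-\varepsilon}$. So \eqref{LD} holds. The right-hand side of \eqref{cell} is comparable to $\ell(s_{j,i})^{-\varepsilon}\ell(t_{j,i})^{-\varepsilon}$, which tends to $0$ as $|j|+|i|\to\infty$. Nevertheless, the second choice of $i(j)$ in the preceding proof gives $\|Pc\|_X\approx J^{1/p}\ell(J)^\varepsilon$ and $\|Qc\|_Y\approx J^{1-\varepsilon}$. Hence $\cM(0)=\infty$, and the embedding \eqref{emb} fails.
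\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev spaces}, 2nd ed., Academic Press, Amsterdam, 2003.

\bibitem{BaSe} M.~Badiale and E.~Serra, \emph{Multiplicity results for the supercritical H\'enon equation}, Adv. Nonlinear Stud. \textbf{4} (2004), 453--467.

\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of operators}, Academic Press, Boston, 1988.

\bibitem{CHK} H.-M. Chung, R.~A. Hunt, and D.~S. Kurtz, \emph{The Hardy--Littlewood maximal function on $L(p,q)$ spaces with weights}, Indiana Univ. Math. J. \textbf{31} (1982), 109--120.

\bibitem{CPS} A.~Cianchi, L.~Pick, and L.~Slav\'ikov\'a, \emph{Higher-order Sobolev embeddings and isoperimetric inequalities}, Adv. Math. \textbf{273} (2015), 568--650.

\bibitem{FSM} D.~G. de~Figueiredo, E.~M. dos Santos, and O.~H. Miyagaki, \emph{Sobolev spaces of symmetric functions and applications}, J. Funct. Anal. \textbf{261} (2011), 3735--3770.

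\bibitem{OLP} J.~M. do~\'O, G.~Lu, and R.~Ponciano, \emph{Radial Sobolev embeddings on spherically symmetric Riemannian manifolds}, arXiv:2602.13501.

\bibitem{FKM} C.~Farkas, A.~Krist\'aly, and \'A.~Mester, \emph{Compact Sobolev embeddings on non-compact manifolds via orbit expansions of isometry groups}, Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No.~128.

\bibitem{HV} E.~Hebey and M.~Vaugon, \emph{Sobolev spaces in the presence of symmetries}, J. Math. Pures Appl. \textbf{76} (1997), 859--881.

\bibitem{IN} S.~V. Ivanov and A.~I. Nazarov, \emph{Weighted Sobolev-type embedding theorems for functions with symmetries}, Algebra i Analiz \textbf{18} (2006), no.~1, 108--123.

\bibitem{KP06} R.~Kerman and L.~Pick, \emph{Optimal Sobolev imbeddings}, Forum Math. \textbf{18} (2006), 535--570.

\bibitem{KP08} R.~Kerman and L.~Pick, \emph{Compactness of Sobolev imbeddings involving rearrangement-invariant norms}, Studia Math. \textbf{186} (2008), 127--160.

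\bibitem{Li} P.-L. Lions, \emph{Sym\'etrie et compacit\'e dans les espaces de Sobolev}, J. Funct. Anal. \textbf{49} (1982), 315--334.

\bibitem{Ma} V.~Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{Mi} Z.~Mihula, \emph{Compact Sobolev embeddings of radially symmetric functions}, arXiv:2503.05922.

\bibitem{MP} Z.~Mihula and M.~P\'andy, \emph{Uniform decay of function norms}, arXiv:2511.19000.

\bibitem{Ni} W.-M. Ni, \emph{A nonlinear Dirichlet problem on the unit ball and its applications}, Indiana Univ. Math. J. \textbf{31} (1982), 801--807.

\bibitem{PK} D.~Pe\v sa and I.~Kotal\'ik, \emph{Amalgam approach to compactness in (quasi-)Banach function spaces}, arXiv:2606.25419.

\bibitem{Sk} L.~Skrzypczak, \emph{Rotation invariant subspaces of Besov and Triebel--Lizorkin space: compactness of embeddings, smoothness and decay of functions}, Rev. Mat. Iberoamericana \textbf{18} (2002), 267--299.

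\bibitem{ST} L.~Skrzypczak and C.~Tintarev, \emph{On compact subsets of Sobolev spaces on manifolds}, Trans. Amer. Math. Soc. \textbf{374} (2021), 3761--3777.

\bibitem{Sl} L.~Slav\'ikov\'a, \emph{Compactness of higher-order Sobolev embeddings}, Publ. Mat. \textbf{59} (2015), 373--448.

\bibitem{St} W.~A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{SWW} J.~Su, Z.-Q. Wang, and M.~Willem, \emph{Weighted Sobolev embedding with unbounded and decaying radial potentials}, J. Differential Equations \textbf{238} (2007), 201--219.

\end{thebibliography}

\end{document}
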